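\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\Z}{\mathbb{Z}}

\title{Cores and the real strict order property hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mutchnik extended Shelah's properties $\SOP_n$ to real indices $r\geq 3$, and defined $\mathfrak{o}(\cH)$ as the supremum of the $r$ for which a hereditary class $\cH$ has $\SOP_r$. He proved that $\mathfrak{o}(\cH)$ is an integer whenever $\cH$ is given by finitely many forbidden weak substructures. His proof removes the cycles of a directed graph one at a time, through a tower of helix covers built by a double induction. We give a short, self-contained proof with a single cover and no such induction: take an obstruction that is minimal in the homomorphism order, and unroll one cycle of its core. Separately, we shorten the proof of his companion theorem on interval helices.
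\end{abstract}

\maketitle

\section{Introduction}

\emph{Classification theory} sorts first-order theories by the combinatorial patterns that their formulas can express. One of the strongest such patterns is the \emph{strict order property}, the existence of a definable partial order with an infinite chain. Shelah (\cite{She96}) approximates it by the properties $\SOP_n$, for integers $n\geq 3$, which ask for a definable relation with an infinite chain and no directed $n$-cycle. Mutchnik (\cite{Mut25}) interpolates properties $\SOP_r$, for real $r\geq 3$, replacing the $n$-cycle by a circle on which each point is related to the points at most $2\pi/r$ ahead of it. Whether this produces any new properties appears to be open. See \cite{Mut26} and \cite{Bai26} for consequences of a strong negative answer.

The same definitions apply to a hereditary class $\cH$ of finite structures, and give a real invariant $\mathfrak{o}(\cH)$, the supremum of the $r$ such that $\cH$ has $\SOP_r$. Our subject is the integrality theorem, Theorem 3.1 of \cite{Mut25}: \emph{if $\cH$ is defined by finitely many forbidden weakly embedded substructures, then $\SOP_r$ implies $\SOP_{\lceil r\rceil}$ for $\cH$, and $\mathfrak{o}(\cH)$ is an integer.}

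The only earlier proof we know of is the original one. It first replaces $\cH$ by a class of directed graphs, checking that both $\NSOP_n$ and the finiteness hypothesis survive, and replaces the circle by a finite circulant graph. It then applies \emph{helix maps}, coverings which are implicit in work of Shelah (\cite{She96}) and Malliaris (\cite{Mal10}). An inner induction uses one helix for each shortest cycle of an omitted graph, and an outer induction repeats this for each cycle length. The result is a sequence of omitted graphs of unbounded directed girth, which the finiteness hypothesis rules out. The sequel \cite{Mut26} adapts this cycle-removal scheme to the comparison of $\SOP_2$ with $\SOP_3$.

We use the finiteness hypothesis at the start instead, and this makes both inductions unnecessary. There are only finitely many small obstructions, so one of them, $K$, is minimal in the homomorphism order. Unrolling a shortest cycle of the \emph{core} of $K$ gives a helix $\tilde K$ which lies strictly below $K$ in that order (Proposition \ref{descent}). Hence $\tilde K$ is not an obstruction, and its levels form a chain witnessing $\SOP_n$. We also need no transfer of $\NSOP_n$ to an auxiliary class, and no rational approximation of the circle.

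Several ingredients are borrowed, although we prove everything that we use. Gluing structures along a graph, and forming a helix from the fibers over a shortest cycle, come from Lemma 3.3 and Proposition 3.11 of \cite{Mut25}. Lemma \ref{diagonal} is Malliaris's diagonal argument (\cite{Mal10}, proof of Theorem 7.7), with a disjointness step as in Claim 2.19 and Fact 3.8 of \cite{Mut25}. Cores are standard (see Hell and Ne\v{s}et\v{r}il, \cite{HN92}), and comparing a minimal obstruction with an unfolding of one of its cycles is a familiar idea from the theory of finite homomorphism dualities (see Ne\v{s}et\v{r}il and Tardif, \cite{NT00}). Our contribution is Proposition \ref{descent} and its use in place of cycle removal.

Section 2 fixes the definitions, and Section 3 contains the whole proof of the integrality theorem. Section 4, which is not needed for that proof, treats the other main result of \cite{Mut25}, on interval helices.

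\section{Definitions and conventions}

A \emph{graph} is a directed graph with no loops and no pair of opposite edges. A \emph{$k$-cycle} is a closed walk $v_0\to\dots\to v_{k-1}\to v_0$, where vertices may repeat. A \emph{homomorphism} is a map sending edges to edges, so it sends $k$-cycles to $k$-cycles. For real $r\geq 3$, let $\Gamma_r$ be the graph on $\mathbb{R}/2\pi\Z$ with an edge $\theta\to\theta+\delta$ whenever $0<\delta\leq 2\pi/r$. The steps $\delta$ along a cycle add up to at least $2\pi$, so \emph{every cycle in $\Gamma_r$ has length at least $\lceil r\rceil$}.

Fix a finite relational language. A \emph{hereditary class} $\cH$ is a class of finite structures closed under isomorphism and induced substructures. An infinite structure is said to belong to $\cH$ when all its finite substructures do. A \emph{weak embedding} is an injection that preserves relations, but not necessarily their negations. For a family $\cF$ of finite structures, $\cH(\cF)$ is the class of structures into which no member of $\cF$ weakly embeds. For tuples $X,Y$, we write $X\equiv Y$ if they have the same quantifier-free type.

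\begin{definition}[\cite{Mut25}]
Let $AB$ be a pair of finite tuples and $G$ a graph. A \emph{$G$-configuration} for $AB$ is a family $(A_v)_{v\in G}$ of tuples in some member of $\cH$ such that $A_uA_v\equiv AB$ for every edge $u\to v$. The tuples may overlap. We call it a \emph{chain} if $G=(\omega,<)$, and an \emph{$n$-cycle} if $G$ is $\Z/n$ with the edges $i\to i+1$.

The class $\cH$ has $\SOP_r$ if some pair has a chain but no $\Gamma_r$-configuration, and is $\NSOP_r$ otherwise. The invariant $\mathfrak{o}(\cH)$ is the supremum, taken in $[3,\infty]$, of the $r\geq 3$ for which $\cH$ has $\SOP_r$.
\end{definition}

Since $\Gamma_n$ contains an $n$-cycle, a pair with a chain and no $n$-cycle witnesses $\SOP_n$.

\section{Integrality of $\mathfrak{o}(\cH)$ for finitely many forbidden structures}

\begin{theorem}[Mutchnik, \cite{Mut25}]\label{main}
Let $\cH=\cH(\cF)$, where $\cF$ is finite and its members have at most $m$ elements. Suppose that $\cH$ has $\SOP_r$ for a real $r\geq 3$, and let $n=\lceil r\rceil$. Then $n\leq m$, and some pair has a chain but no $n$-cycle, so $\cH$ has $\SOP_n$. Consequently, $\mathfrak{o}(\cH(\cF))$ is an integer for every finite $\cF$.
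\end{theorem}

Throughout this section, fix a pair $AB$ with a chain $(A_i)_{i<\omega}$ and no $\Gamma_r$-configuration. Note that $A\equiv A_1\equiv B$. Deleting redundant coordinates, we may assume that neither $A$ nor $B$ repeats an entry. If the $p$th entry of $A$ occurs in $B$, then the $p$th entries of $A_0$ and $A_1$ equal one and the same entry of $A_2$, so $A$ and $B$ have the same $p$th entry. After reordering coordinates we therefore have $A=ca$ and $B=cb$ with $c,a,b$ disjoint, and we may write the chain as $A_i=ca_i$ with the $a_i$ pairwise disjoint.

For a graph $G$, let $S(G)$ be the structure made of $c$ and pairwise disjoint new tuples $a_v$, for $v\in G$, such that
\begin{equation}\label{glue}
ca_v\equiv ca\ \text{ for each vertex } v,\qquad ca_ua_v\equiv cab\ \text{ for each edge } u\to v,
\end{equation}
with no further relations. These requirements are compatible, because any two of them overlap only on $c$ or on some $ca_v$, and $ca\equiv cb$. If $G'$ is an induced subgraph of $G$, then $S(G')$ is an induced substructure of $S(G)$.

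Call $G$ an \emph{obstruction} if $S(G)\notin\cH$. For example, $\Gamma_r$ is an obstruction, since otherwise the tuples $ca_\theta$ would form a $\Gamma_r$-configuration. On the other hand, suppose that a member of $\cH$ contains a copy of $c$ and pairwise disjoint tuples satisfying \eqref{glue} over it. Then $S(G)$ weakly embeds in that member, so $G$ is not an obstruction.

\begin{lemma}\label{small}
Every obstruction has an induced subgraph with at most $m$ vertices which is an obstruction. Every finite obstruction contains a cycle.
\end{lemma}

\begin{proof}
A weakly embedded member of $\cF$ in $S(G)$ meets at most $m$ of the tuples $a_v$, and the corresponding vertices induce an obstruction. The vertices of a finite graph without cycles can be numbered so that all edges go upward, and then the chain supplies disjoint tuples satisfying \eqref{glue}.
\end{proof}

We next recall the covers from \cite{Mut25}, where the partitions below are called directed cyclic $n$-decompositions.

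\begin{definition}\label{helix}
An \emph{$n$-decomposition} of a finite graph $K$ is a partition of its vertices into possibly empty sets $D$ and $K_i$, for $i\in\Z/n$, such that each edge either lies within some $D\cup K_i$ or goes from some $K_i$ to $K_{i+1}$.

Its \emph{helix} $\tilde K$ has the vertices of $D$, together with a vertex $x^j$ of \emph{level} $j$ for each $x\in K\setminus D$ and $j<\omega$. For $x\in D$ we put $x^j=x$. Each edge $x\to y$ of $K$ contributes to $\tilde K$ the edges
\begin{itemize}
\item $x^j\to y^j$ for all $j$, if it lies within some $D\cup K_i$;
\item $x^j\to y^{j'}$ for all $j<j'$, if it goes from some $K_i$ to $K_{i+1}$.
\end{itemize}
The projection $\pi\colon\tilde K\to K$, $x^j\mapsto x$, is a homomorphism.
\end{definition}

\begin{lemma}[after Malliaris, \cite{Mal10}]\label{diagonal}
Let $K$ be a finite obstruction with an $n$-decomposition whose helix $\tilde K$ is not an obstruction. Then some pair has a chain but no $n$-cycle.
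\end{lemma}

\begin{proof}
Work in $S(\tilde K)\in\cH$. Let $e$ list $c$ and the $a_x$ for $x\in D$, and let $w_j$ list the $a_{x^j}$ for $x\in K\setminus D$, in a fixed order. Take $t>n|w_0|$ and put
\[
X_j=e\,w_{jt}\,w_{jt+1}\cdots w_{jt+t-1}.
\]
The edges of $\tilde K$ depend on the levels only through their relative order, so $(X_j)_{j<\omega}$ is a chain for $X_0X_1$.

Suppose that $(Y_i)_{i\in\Z/n}$ is an $n$-cycle for $X_0X_1$. As $X_0$ and $X_1$ both begin with $e$, all the $Y_i$ begin with the same tuple $e'$. The rest of each $Y_i$ consists of $t$ blocks of length $|w_0|$, disjoint from each other and from $e'$. For $i=0,\dots,n-1$ in turn, choose a block $w'_i$ of $Y_i$ disjoint from the blocks already chosen. This is possible because those have fewer than $t$ elements in total. Then
\[
e'w'_iw'_{i+1}\equiv ew_0w_1\qquad\text{for all } i\in\Z/n.
\]
Let $c'$ and $a'_x$, for $x\in D$, be the subtuples of $e'$ corresponding to $c$ and $a_x$. For $x\in K_i$, let $a'_x$ be the subtuple of $w'_i$ corresponding to $a_{x^0}$. These tuples are pairwise disjoint, and $c'a'_x\equiv ca$ for all $x\in K$. For an edge $x\to y$ within $D\cup K_i$ we have $c'a'_xa'_y\equiv ca_{x^0}a_{y^0}\equiv cab$. For an edge from $K_i$ to $K_{i+1}$ we have $c'a'_xa'_y\equiv ca_{x^0}a_{y^1}\equiv cab$. So \eqref{glue} is satisfied for $K$ in a member of $\cH$, although $K$ is an obstruction. This is a contradiction.
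\end{proof}

The following statement about graphs takes the place of cycle removal.

\begin{prop}\label{descent}
Let $K$ be a finite graph that has a cycle, but none of length less than $n$. Then $K$ has an $n$-decomposition for which there is no homomorphism from $K$ to $\tilde K$.
\end{prop}

\begin{proof}
Choose an endomorphism $f$ of $K$ with the smallest possible image, and let $G$ be the subgraph induced on that image, the \emph{core} of $K$. Every endomorphism $\sigma$ of $G$ permutes its vertices, since otherwise $\sigma f$ would have a smaller image than $f$.

As $K$ has a cycle, so does $G$. Let $v_0,\dots,v_{k-1}$ be a shortest one, so that $k\geq n$. Its vertices are distinct and span no edges other than those of the cycle, because a repetition or a chord would give a shorter cycle. We therefore obtain an $n$-decomposition of $K$ by setting
\[
K_i=f^{-1}(v_i)\quad(0\leq i<n-1),\qquad K_{n-1}=f^{-1}(\{v_{n-1},\dots,v_{k-1}\}),
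\]
and letting $D$ consist of the remaining vertices.

Suppose that there is a homomorphism from $K$ to $\tilde K$, and let $g$ be its restriction to $G$. Then $\sigma=f\pi g$ is an endomorphism of $G$, so $\sigma^d=\mathrm{id}$ for some $d\geq 1$. Thus $s=g\sigma^{d-1}\colon G\to\tilde K$ is a homomorphism with $f\pi s=\mathrm{id}$. In particular $\pi s(v_i)\in f^{-1}(v_i)$ for all $i$, so the cycle $s(v_0),\dots,s(v_{k-1})$ avoids $D$. The level never decreases along this cycle, and it increases from $s(v_0)$ to $s(v_1)$. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{O}$ be the set of obstructions, up to isomorphism, with at most $m$ vertices and no cycle of length less than $n$. It is finite, and it is nonempty by Lemma \ref{small} applied to $\Gamma_r$. So we can choose $K\in\mathcal{O}$ minimal in the homomorphism preorder: whenever $K'\in\mathcal{O}$ has a homomorphism to $K$, there is also one from $K$ to $K'$.

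By Lemma \ref{small}, $K$ has a cycle, so $n\leq m$. Let $\tilde K$ be the helix from Proposition \ref{descent}. If $\tilde K$ were an obstruction, it would contain an obstruction $K'$ with at most $m$ vertices. Since $\pi$ maps $K'$ to $K$, the graph $K'$ would have no cycle of length less than $n$, and would lie in $\mathcal{O}$. Minimality would then give a homomorphism from $K$ to $K'\subseteq\tilde K$, contrary to the choice of $\tilde K$. So $\tilde K$ is not an obstruction, and Lemma \ref{diagonal} gives a pair with a chain but no $n$-cycle.

We have shown that the set of $r$ for which $\cH$ has $\SOP_r$ is bounded by $m$ and closed under $r\mapsto\lceil r\rceil$. Its supremum is therefore an integer.
\end{proof}

\begin{remark}
The only property of $\Gamma_r$ that we used is the absence of cycles shorter than $n$, so any graph with that property may replace it. The original argument also has this generality, as noted in \cite{Mut26}.
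\end{remark}

\section{Interval helices}

An $n$-decomposition is an \emph{interval} decomposition if each $K_i$ is a disjoint union of sets, its \emph{intervals}, which are linearly ordered by the edge relation and have no edges between them. A class $\cH$ of graphs is \emph{closed under $n$-interval helix maps} if $\tilde K\in\cH$ implies $K\in\cH$ for every such decomposition. The second main result of \cite{Mut25} says that these maps cannot prove integrality without a finiteness hypothesis.

\begin{theorem}[\cite{Mut25}, Theorem 4.6]\label{interval}
For every non-integer $r>3$ there is a hereditary class of graphs, closed under weak embeddings, that contains $(\omega,<)$, omits $\Gamma_r$, and is closed under $n$-interval helix maps for all integers $n>r$.
\end{theorem}

We keep Mutchnik's invariant and his pigeonhole step. The change is that a reachability condition replaces his two filtrations and the parallelogram built from them.

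Put $q=\lceil r\rceil\geq 4$. A \emph{coloring} of a graph is a map $\chi$ from its vertices to $\Z/q$ with $\chi(y)-\chi(x)\in\{0,1\}$ for each edge $x\to y$. A finite graph with at least two vertices is \emph{indecomposable} if all its colorings are constant.

\begin{lemma}\label{indec}
Indecomposable graphs are strongly connected, and $\Gamma_r$ contains one.
\end{lemma}

\begin{proof}
A graph that is not strongly connected has a nonempty proper set of vertices which no edge leaves. The indicator function of this set is a nonconstant coloring.

Choose positive integers $N,p$ with $r\leq N/p<q$, and index $N$ equally spaced points of $\Gamma_r$ by $\Z/N$. Then $i\to i+d$ for $1\leq d\leq p$. Given a coloring of these points, call $i$ a jump if $\chi(i+1)=\chi(i)+1$. The number of jumps is divisible by $q$. If it is positive, then some two successive jumps $i,i+d$ satisfy $d\leq N/q<p$. The edge $i\to i+d+1$ then raises the color by $2$, which is impossible.
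\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Take the class of graphs into which no indecomposable graph weakly embeds. By Lemma \ref{indec}, it contains $(\omega,<)$ and omits $\Gamma_r$. Let $K$ be a graph outside this class, with an interval $n$-decomposition for some $n\geq q$. We must find an indecomposable subgraph of $\tilde K$. Adding edges preserves indecomposability, and interval decompositions restrict to induced subgraphs, so we may assume that $K$ is itself indecomposable.

The set $D$ is nonempty. Otherwise, rotate the indices so that $K_0\neq\emptyset$, and give $K_i$ the color $\min(i,q-1)$ for $0\leq i<n$. This coloring must be constant, so $K=K_0$ has no cycle, contrary to Lemma \ref{indec}.

Let $h=|K|$ and $\ell=2h+q^h+1$, and discard the levels $\geq\ell$ of $\tilde K$. In what remains, let $W$ be the subgraph induced on the vertices that can both reach $D$ and be reached from $D$. Every $x\in K$ has paths to and from $D$ with fewer than $h$ edges. These lift to paths starting or ending at $x^j$ whenever $h\leq j<\ell-h$, so $W$ contains $D$ and all of these $q^h+1$ levels. We show that any coloring $\chi$ of $W$ is constant.

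Some two of these levels, $j<j'$, satisfy $\chi(x^j)=\chi(x^{j'})$ for all $x\in K$. Each edge $x\to y$ of $K$ lifts to $x^j\to y^j$ or to $x^j\to y^{j'}$, so $x\mapsto\chi(x^j)$ is a coloring of $K$, and hence constant. We may thus assume that $\chi$ vanishes on $D$ and on level $j$.

Now let $x^l\in W\setminus D$ with $l>j$. Let $y$ be the least vertex of the interval containing $x$, and choose an edge $z\to y$ in $K$. Then $z$ is not in the same part as $y$, so $z^j\to y^l$. Also $y^l=x^l$ or $y^l\to x^l$. It follows that $y^l\in W$ and $\chi(x^l)\in\{0,1,2\}$. So only these three colors occur above level $j$.

Follow a path in $W$ from $x^l$ until it first meets $D$. It stays above level $j$ until its last vertex, so its colors lie in $\{0,1,2\}$, and the last of them is $0$. Since $q\geq 4$, no edge leads from color $1$ or $2$ to color $0$. Hence $\chi(x^l)=0$. The case $l<j$ follows on reversing the edges and the order of the levels and replacing $\chi$ by $-\chi$. So $W$ is indecomposable.
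\end{proof}

\end{document}
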